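\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newcommand{\cf}[1]{\mathsf{#1}}
\newcommand{\pa}[1]{\overline{#1}}

\title{The Griggs--Yeh conjecture holds for subcubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $L(2,1)$-labeling of a graph assigns nonnegative integers to the vertices so that adjacent vertices get labels at least two apart and vertices at distance two get different labels. Griggs and Yeh conjectured in 1992 that the labels $0,\ldots,\Delta^2$ suffice for every graph with maximum degree $\Delta\ge2$. For $\Delta=3$, Gon\c{c}alves proved that the labels $0,\ldots,10$ suffice, and Kang confirmed the conjecture for Hamiltonian graphs.

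In this paper, we prove the conjecture for $\Delta=3$: every subcubic graph has an $L(2,1)$-labeling with the labels $0,\ldots,9$. The Petersen graph needs all ten labels. Together with a theorem of Bella, Kr\'al', Mohar, and Quittnerov\'a, our result also settles the conjecture for all planar graphs.

\vspace{3mm}\emph{Keywords}: $L(2,1)$-labeling, square coloring, cubic graphs, packing coloring, kernels.
\end{abstract}

\section{Introduction}

A \emph{$2$-packing} is a set of vertices with pairwise distance at least three. An \emph{$L(2,1)$-labeling} of a graph $G$ with span $k$ is a partition of $V(G)$ into possibly empty $2$-packings $V_0,\ldots,V_k$ such that no edge joins $V_i$ to $V_{i+1}$. The least such $k$ is denoted by $\lambda(G)$. Griggs and Yeh~\cite{GY} introduced this parameter as a model of frequency assignment and posed the following conjecture.

\begin{conj}[Griggs and Yeh~\cite{GY}]\label{gy}
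Every graph $G$ with maximum degree $\Delta\ge2$ has $\lambda(G)\le\Delta^2$.
\end{conj}

They verified it for $\Delta=2$ and for graphs of diameter two, and proved $\lambda(G)\le\Delta^2+2\Delta$ in general. The bound was lowered to $\Delta^2+\Delta$ by Chang and Kuo~\cite{CK}, to $\Delta^2+\Delta-1$ by Kr\'al' and \v{S}krekovski~\cite{KS}, and to $\Delta^2+\Delta-2$ by Gon\c{c}alves~\cite{Go}. Havet, Reed, and Sereni~\cite{HRS} proved Conjecture~\ref{gy} for sufficiently large $\Delta$. We refer to the survey of Cranston~\cite{Cr} for more history.

For $\Delta=3$, the best general bound is $\lambda(G)\le10$. The closest results to ours are the following two.

\begin{thm}[Kang~\cite{Ka}]\label{kang}
Every Hamiltonian subcubic graph $G$ has $\lambda(G)\le9$.
\end{thm}

\begin{thm}[Bella, Kr\'al', Mohar, and Quittnerov\'a~\cite{BKMQ}]\label{bella}
Conjecture~\ref{gy} holds for planar graphs with $\Delta\ne3$.
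\end{thm}

Partitions of subcubic graphs into $2$-packings and a few classes of another kind are studied under the name packing coloring. Liu and Wang~\cite{LW} partitioned every subcubic planar graph into one independent set and five $2$-packings; see~\cite{HLW} for later work. They treat a finite list of configurations by placing one exceptional color where it relieves the $2$-packings and then choosing a system of distinct representatives (SDR). Our proof has similar ingredients, with the label $6$ as the exceptional color. Having no planarity, we locate our configurations along spanning paths and cycles. This is in the spirit of Kang's work~\cite{Ka} and of Reed's use of path lengths modulo three~\cite{Re}. We also use kernels, a standard tool in list coloring (see~\cite{Ga}).

Graphs are finite and simple unless we say otherwise. A \emph{kernel} of a digraph is an independent set $K$ such that every vertex outside $K$ has an out-neighbour in $K$. We use the following two classical results.
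\begin{itemize}
\item Every digraph with no odd directed cycle has a kernel (Richardson~\cite{Ri}).
\item Every edge of a bridgeless cubic multigraph lies in a perfect matching (Sch\"onberger~\cite{Sc}). Hence every edge is also avoided by some perfect matching.
\end{itemize}

\section{Main result and sharpness example}

We prove Conjecture~\ref{gy} for $\Delta=3$.

\begin{thm}\label{main}
Every subcubic graph $G$ has $\lambda(G)\le9$.
\end{thm}

This supplies the case missing from Theorem~\ref{bella}.

\begin{cor}
Conjecture~\ref{gy} holds for all planar graphs.
\end{cor}

A well-known example shows that the bound cannot be lowered.

\begin{example}
The Petersen graph has no $L(2,1)$-labeling with span $8$.
\end{example}

\begin{proof}
It has ten vertices and diameter two, so it needs ten different labels.
\end{proof}

\section{Configurations}

Every connected subcubic graph is a subgraph of a connected cubic graph. So we assume that $G$ is connected and cubic, and by Theorem~\ref{kang} that it is not Hamiltonian.

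Our plan is first to color $V(G)$ with $A,B,C,*$. We identify each color with its class, and call the vertices colored $*$ \emph{stars}. In Section~4, the classes $A$, $B$, $C$ receive labels from $\{0,1,2\}$, $\{3,4,5\}$, $\{7,8,9\}$ respectively, and the stars receive $6$. The colors $A,B,C$ will repeat with period three along paths and cycles, except in a few configurations.

\subsection{Cycles and chains}

A \emph{piece} is a component of the graph obtained from $G$ by deleting all bridges. A \emph{leaf piece} is incident with exactly one bridge, and its \emph{root} is its vertex on that bridge. A matching is \emph{admissible} if it covers every vertex that is not a root.

\begin{lemma}
$G$ has an admissible matching.
\end{lemma}

\begin{proof}
We may assume $G$ has a bridge. Suppress the root of a leaf piece and take a perfect matching avoiding the new edge. This covers the piece except for its root, so its bridge may be used or not, as we wish.

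For any other piece, take two copies and join corresponding vertices by one edge for each incident bridge. The result is a bridgeless cubic multigraph. Thus the piece can be covered by a matching of its edges and incident bridges that uses, or avoids, one prescribed bridge. Now combine these matchings along the tree of pieces.
\end{proof}

Choose an admissible matching $M$ such that $F=G-M$ has as few cycles as possible. If $uv\in M$, then $u$ is the \emph{partner} of $v$, written $\pa v$. Each component of $F$ is a cycle or a \emph{dumbbell}, that is, two cycles in distinct leaf pieces joined by a path between the two roots. The \emph{type} of a cycle is its length modulo $3$.

We color $G$ in steps; ``earlier'' and ``later'' refer to these steps. A cycle component of $F$ is \emph{fresh} if it has not been used yet. A vertex is \emph{open} if its partner lies on a fresh cycle other than its own, and is \emph{closed} otherwise.

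A \emph{chain} consists of distinct fresh cycles $R_1,\ldots,R_t$, $t\ge2$, and a path $P$ obtained by joining Hamiltonian paths of $G[V(R_1)],\ldots,G[V(R_t)]$ in this order by edges of $M$. We require that $P$ runs along the cycle in the \emph{end cycles} $R_1$ and $R_t$. We always write an end cycle as
\[
R=x\,p\,p'\cdots q'\,q ,
\]
where $q$ is an end of $P$. The neighbour of $x$ on $P$ outside $R$ is denoted by $o$. There are two \emph{directions} for $R$; reversing it exchanges $p$ with $q$ and $p'$ with $q'$.

A chain is \emph{maximal} if, for each end cycle $R$, no Hamiltonian path of $G[V(R)]$ starting at $x$ ends at a vertex whose partner is on a fresh cycle outside the chain. By adding cycles, we can extend every chain to a maximal one.

\begin{lemma}\label{ends}
In a chain, the vertices $p,q$ of one end cycle are not adjacent to the vertices $p,q$ of the other.
\end{lemma}

\begin{proof}
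Otherwise, for suitable directions, $P$ closes into one cycle. This cycle can replace $R_1,\ldots,R_t$ in $F$, contrary to the choice of $M$.
\end{proof}

End cycles are colored by the following configurations, where $k\ge1$ and $\{X,Y\}=\{A,B\}$.
\[
\begin{array}{c|c|c|l}
\text{name}&\text{type}&\text{color of }o&\text{colors of }x,p,\ldots,q\\ \hline
\cf N&2&Y&XC(YXC)^k\\
\cf S&2&B&CA(BCA)^k\\
\cf S'&2&A&CB(ACB)^k\\
\cf H&2&A&C(BCA)^k*\\
\cf E&1&C&*(ACB)^k\\
\cf V&1&C&(BCA)^k*\\
\cf T&0,1,2&&\text{periodic from $o$ to $q'$, with $q'\in A$ and $q$ a star}\\
\cf T'&0,1&&\text{periodic from $o$ to $q'$, with $q'\in C$ and $q$ a star}
\end{array}
\]
A cycle treated by itself is colored, starting from a vertex $d$, by one of
\[
\cf W_1=*(ABC)^k,\qquad \cf W_2=*(ACB)^k,\qquad \cf W_3=*C(BCA)^k .
\]
We write the cycle as $d\,p\,p'\cdots q$ in $\cf W_1$ and $\cf W_2$, and as $d\,c_1\,y\,c_2\cdots$ in $\cf W_3$.

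\subsection{The coloring}

During the process we \emph{mark} some vertices. A vertex of a fresh cycle is \emph{exposed} if its partner is adjacent to a star. It is \emph{sheltered} if its cycle has type $1$ and both of its neighbours on the cycle are closed. We keep the following properties.
\begin{itemize}
\item[(I1)] Each component of the subgraph induced by the fresh cycles has at most one marked vertex.
\item[(I2)] An exposed vertex either has its partner in $A$ and is marked or sheltered, or is the partner of the vertex $q$ of a $\cf W_1$ and is both marked and sheltered.
\item[(I3)] No three consecutive vertices of a fresh cycle are exposed.
\end{itemize}

\medskip\noindent\textbf{Coloring a maximal chain.}
We only color chains that have at least three cycles or a cycle of type $2$, and no cycle of type $0$. Let $e$ be the marked vertex of the chain, if there is one. If the end cycles have different types, the one of type $2$ is called \emph{first}. Otherwise we choose the first one so that the last one does not contain $e$.

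If the first cycle has type $2$, direct it so that $q'\ne e$, and color $P$ with period three starting with $C$ at $q$. This gives $\cf N$; denote its vertices $q,q'$ by $q_N,q_N'$. If the first cycle has type $1$, use $\cf E$, and color $P$ with period three starting with $C$ at $o$. In both cases there are two periodic colorings, which differ by exchanging $A$ and $B$. We choose one of them, and finish the last cycle $R$, as follows.

\begin{itemize}
\item[(R1)] \emph{$R$ has type $2$ and $x\notin C$.} Choose $x\in A$ and use $\cf T$. If $\pa{q_N'}\in\{p,q\}$, direct $R$ so that $\pa{q_N'}=p$. Otherwise direct it so that $q'\ne\pa{q_N}$.
\item[(R2)] \emph{$R$ has type $2$ and $x\in C$.} If $\cf H$ gives $\pa p\notin C$ in some direction, use it in that direction. Otherwise, if in some direction $\pa{q'}$ was colored $A$ before $P$ was colored, use $\cf S'$ in that direction. Otherwise use $\cf S$, directed so that $\pa{q'}\ne q_N'$.
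\item[(R3)] \emph{$R$ has type $1$ and $o\notin C$.} Choose $o\in A$ and use $\cf T$, directed so that $q\ne e$.
\item[(R4)] \emph{$R$ has type $1$ and $o\in C$.} Use $\cf E$, unless the first cycle has $\cf E$ and the two vertices $o$ are adjacent. In that case color the predecessor of $o$ with $A$ and use $\cf V$.
\end{itemize}
Unless $R$ received $\cf E$, we mark $\pa{q'}$ if it lies on a cycle that is still fresh. No other vertex becomes exposed.

Suppose $\cf H$ fails in both directions in (R2). Number the vertices of $R$ from $x=0$. In either direction, $\pa p$ is a vertex of $C$ outside $R$, or has a position $j\equiv2\pmod3$ on $R$. Reversing $R$ turns $j$ into $|R|-j\equiv0$. Hence
\begin{equation}\label{S}
\text{$\pa q\in C$ in $\cf S$ and $\cf S'$; in $\cf S$, either $\pa p\in C$ or $\pa p\in B\cap V(R)$.}
\end{equation}

\medskip\noindent\textbf{Step 0.}
First color each cycle component of type $0$ periodically. Then extend the middle path of each dumbbell into both of its leaf pieces. Suppose the path has just entered a cycle $R$ at $x$, so that $R$ is not fresh; initially $x$ is the root.
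\begin{itemize}
\item If some Hamiltonian path of $G[V(R)]$ from $x$ ends at an open vertex, follow it and continue to the partner of that vertex.
\item Otherwise, if $R$ has type $2$, follow $xp\cdots q$ and stop.
\item Otherwise follow $xp\cdots q'$ and make $q$ a star. Continue to $\pa{q'}$ if $q'$ is open, and stop if it is closed.
\end{itemize}
Call the resulting path $P$, and the two cycles where we stopped its end cycles. If one has type $2$, start the periodic coloring there with $\cf N$. Otherwise start at either end with $\cf T'$. If the other end cycle has type $2$, apply (R1) or (R2), including the marking. Otherwise finish with $\cf T'$ if $q'\in C$, and with $\cf T$ if $q'\notin C$.

In each of these leaf pieces at most one vertex is marked, and no other vertex is exposed. So (I1)--(I3) hold.

\medskip\noindent\textbf{The later steps.}
Take a component as in (I1). Let $R_0$ be its cycle containing the marked vertex $e$, or any of its cycles if it has no marked vertex. Below, ``open'', ``closed'' and ``exposed'' refer to the beginning of the step.

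\textbf{Case 1:} $R_0$ lies in a chain with at least three cycles or with a cycle of type $2$. Extend it to a maximal chain and color it as above. No star is placed on an exposed vertex. Indeed, each vertex $x$ is open, so it is not exposed and its neighbour $q$ is not sheltered; and a star $q$ is never $e$.

\textbf{Case 2:} Case 1 does not apply and $R_0$ has type $2$. Then all vertices of $R_0$ are closed, and only $e$ can be exposed. We use $\cf W_3$.

\textbf{Case 2.1:} Some vertex of $R_0$ has a partner already colored $C$. Let $c_1$ be such a vertex, chosen so that $y$ is not such a vertex unless all vertices of $R_0$ are. If $d$ is exposed, then $\pa d\in A$ and we exchange the roles of $d$ and $y$.

\textbf{Case 2.2:} There is no such vertex. Since $G$ is connected and not Hamiltonian, we can choose $y$ with $\pa y\notin V(R_0)$. Choose the direction so that $d\ne e$.

\smallskip
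In the remaining cases $R_0$ has type $1$. Since Case 1 does not apply, the following holds.
\begin{itemize}
\item[($\dagger$)] If $v\in V(R_0)$ is open and $\pa v$ lies on $R'$, then $R'$ has type $1$, and every open $F$-neighbour of $v$ or $\pa v$ has its partner on $R_0\cup R'$.
\end{itemize}

\textbf{Case 3:} $R_0$ has a closed vertex $d$ that is not exposed. If $e$ is exposed and $\pa e\in C$, then by (I2) and (I3) we can, and do, choose $d$ next to $e$ and take $p=e$. Use $\cf W_2$ if $q$ is closed and $\pa d$ is already colored $C$. Otherwise use $\cf W_1$. Mark $\pa q$ if $q$ is open. By ($\dagger$), the newly exposed vertices are sheltered after this step.

\textbf{Case 4:} Every closed vertex of $R_0$ is exposed. By (I3), $R_0$ has an open vertex. A closed vertex next to an open one is not sheltered, so it is $e$. Thus all vertices of $R_0$ other than $e$ are open. Take three consecutive open vertices $v_1,v_2,v_3$. By ($\dagger$), their partners lie on one cycle $R'$ of type $1$. Neither $\pa{v_1}$ nor $\pa{v_3}$ is next to $\pa{v_2}$, since otherwise $R_0$ and $R'$ could be merged.

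Some neighbour $g$ of $\pa{v_1}$ or $\pa{v_3}$ on $R'$ is different from both and is not next to $\pa{v_2}$. Otherwise $R'$ would be a $5$-cycle, or a $4$-cycle with $\pa{v_1}$ or $\pa{v_3}$ next to $\pa{v_2}$. Say $g$ is next to $\pa{v_1}$. Then $g$ is neither marked nor sheltered, so it is not exposed. By ($\dagger$), it is closed or has its partner on $R_0$.

Color $R_0$ by $\cf W_1$ with $d=v_2$ and $p=v_1$. Color $R'$ with $d=g$ and $q=\pa{v_1}$, using $\cf W_2$ if $\pa g$ was colored $C$ in an earlier step and $\cf W_1$ otherwise. Mark the partner of the vertex $p$ of $R'$ if it lies on a cycle that is still fresh.

\smallskip
Each step colors the old marked vertex, marks at most one vertex, and exposes at most two. A newly exposed vertex was open, so it is not next to a previously sheltered vertex. Hence (I1)--(I3) are preserved, and eventually all of $G$ is colored.

\begin{lemma}\label{stars}
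If $v$ is a star, or the vertex $p$ or $q$ of an end cycle, then $\pa v$ is colored no later than $v$. The stars form a $2$-packing. The vertices $p,q$ of $\cf N$, $\cf S$, $\cf S'$ are not adjacent to stars.
\end{lemma}

\begin{proof}
The first statement follows from maximality and the choice of $d$.

Distinct stars lie on distinct cycles of $F$. So if two stars are at distance at most two, the partner of one is the other star or an $F$-neighbour of it. As no star was placed on an exposed vertex, both come from the same step.

In Case 4 the choice of $g$ excludes this. In Case 1, two stars occur only when the chain has at least three cycles and starts with $\cf E$. Then the partner of a star $x$ lies on an inner cycle of the chain, and a star $q$ is handled by Lemma~\ref{ends}. In Step 0, the partner of a star is not on a cycle entered afterwards, and if the path continues past a star, then the $M$-edges at its $F$-neighbours lie on $P$.

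A star adjacent to $p$ or $q$ in $\cf N$, $\cf S$ or $\cf S'$ would be its partner and would come from the same step. The same observations exclude this.
\end{proof}

\subsection{Conflicts}

Let $F^*$ be the union of the paths $P$ and the cycles colored by themselves, with the stars deleted. The \emph{frame} of a vertex consists of the vertex and its $F^*$-neighbours. The colors in a frame are distinct, except for the frames $CBC$ of $p$ in $\cf H$, of $x$ in $\cf V$, and of $y$ in $\cf W_3$.

The vertex $q$ of $\cf N$, $\cf S$ or $\cf S'$ is a \emph{terminal}. Every other vertex of degree one in $F^*$ is a \emph{tip}. The tips are $q'$ in $\cf T,\cf T',\cf H,\cf V$; the vertices $o,p,q$ in $\cf E$; and the two $F$-neighbours of $d$ in $\cf W_i$. Each tip is adjacent to a star.

The \emph{mate} of a terminal is its partner. The mate of any other vertex of $F^*$ is its unique neighbour outside its frame, where for a tip we disregard its star. A vertex is \emph{loose} if its mate is a star. A vertex of $B\cup C$ is \emph{restricted} if it is adjacent to a star, that is, if it is loose or a tip.

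Two vertices of the same class $A$, $B$ or $C$ \emph{conflict} if their distance is at most two. Each conflict lies in a closed neighbourhood. Going through the closed neighbourhoods, we obtain the following complete list.

\begin{itemize}
\item \emph{Pairs.} Two mates of the same class form a \emph{pair}. These are the only adjacent vertices of the same class. Two loose $B$-neighbours of a star form a \emph{loose pair}.
\item \emph{Arcs.} Let $v$ lie in no pair, and let $m$ be its mate. If $m$ is not a star and its frame contains a vertex $v'$ of the class of $v$, draw the arc $v\to v'$. If $m$ is a star with a tip $v'$ of that class, do the same. We say that the arc passes \emph{through} $m$.

In $\cf H$, draw $x\to p'$, and draw $\pa q\to x$ if $\pa q\in C\setminus\{p'\}$. If two loose neighbours of a star are both in $A$ or both in $C$ and neither has an out-arc so far, let them point to each other.
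\item \emph{Bases.} In $\cf N,\cf S,\cf S'$ and in $\cf T$ of type $2$, we call $q'$ the \emph{apex}; note that $x\to q'$. If $\pa q$ has the class of $q'$, then also $\pa q\to q'$, and the conflicting vertices $x,\pa q$ form a \emph{base}.
\item \emph{Twins.} These are $p,q$ in $\cf N,\cf S,\cf S'$; the vertices $o,p$ in $\cf V$; and $c_1,c_2$ in $\cf W_3$.
\item If $\pa y\in C$ in $\cf W_3$, then $\pa y$ conflicts with both $c_1$ and $c_2$. For now we draw only $\pa y\to c_2$. This happens only in Case 2.1, where $c_1$ lies in a pair.
\end{itemize}

Every vertex has at most one out-arc, and vertices in pairs have none. An arc in $A$ or $B$ is \emph{crossing} if it passes through the other of these two classes.

The tips in $B$ are the vertices $q$ of $\cf E$ and $\cf W_2$. Such a tip has its $F^*$-neighbour in $C$, its mate is colored no later than itself, and it is the only $B$-neighbour of its star. In particular, loose vertices of $B$ have no out-arc. By Lemma~\ref{ends}, no two tips in $B$ are mates.

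Call a vertex of $C$ \emph{critical} if it is a tip or a twin.

\begin{lemma}\label{critical}
The mate of a critical vertex $v$ is colored no later than $v$, unless $v$ is an open vertex $q$ of $\cf W_1$ in Case 3. Two critical vertices are mates only if they are twins of each other, or are the two vertices $o$ of a chain ending with $\cf V$.
\end{lemma}

\begin{proof}
The first statement is immediate from the construction. The mate of an open $q$ is marked and sheltered. It is therefore colored either in Case 3, where it gets $A$, or in Case 1, where it is none of $o,p,q$. So it is not critical.

Hence critical mates come from one step. In Case 1, the mate of a critical $o$ lies on the same inner cycle as $o$, and Lemma~\ref{ends} applies to $p$ and $q$. In Step 0, each leaf piece has at most one end cycle. In Case 4, the mate of $\pa{v_1}$ is in $A$. Cases 2 and 3 are clear.
\end{proof}

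\begin{lemma}\label{w}
In $\cf S$ or $\cf S'$, the vertex $w=\pa{q'}$ is not the vertex $p$ or $q$ of another $\cf S$ or $\cf S'$. In $\cf S$, it is not an apex in $A$.
\end{lemma}

\begin{proof}
If $w$ is colored no later than $q'$, use Lemma~\ref{stars} and (R2). Otherwise $w$ is marked. If it then lies on an end cycle of type $2$, that cycle receives $\cf N$ with an apex other than $w$.
\end{proof}

\begin{lemma}\label{bases}
An odd directed cycle in $A$ or $B$ without crossing arcs has at least two vertices that lie in no base.
\end{lemma}

\begin{proof}
Suppose not. Write the cycle as $z_0z_1\cdots z_k$, where $k\ge2$ and $z_0,\ldots,z_{k-1}$ lie in bases. For $i\ge1$, the vertex $z_i$ is the apex of an end cycle $R_i=x_ip_i\cdots z_iq_i$. These cycles are distinct. Since $z_i=\pa{q_{i+1}}$ for $1\le i<k$, the cycle $R_i$ is colored no later than $R_{i+1}$. The arc $z_k\to z_0$ passes through $h=\pa{z_k}$.

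\textbf{Case 1:} All $R_i$ are colored in one step. In Step 0 they would lie in one leaf piece, which is impossible. So $k=2$, and they are the end cycles $\cf N$ and $\cf T$ of a chain, both with apex in $A$. By periodicity, $p\in B$ in $\cf T$. By (R1), the apex of $\cf N$ is not the partner of the star of $\cf T$. So $z_1=\pa{q_N}$ is the apex of $\cf T$ and $z_2=q_N'$. By (R1) again, $h=p$. Thus $z_2\to z_0$ is crossing, a contradiction.

\textbf{Case 2:} $R_k$ is colored later than $R_1$. The vertices $z_0$ and $h$ are colored no later than $R_1$. By Lemma~\ref{stars}, $h$ is neither a star nor $p_1$. The edge leaving $R_1$ at $x_1$ is in $M$ or is a bridge, so it is not $x_1h$. Therefore $z_0=\pa{q_1}$ and $hz_0\in F$.

Switch $M$ along the alternating cycle $z_0q_1z_1q_2z_2\cdots q_kz_kh$. If $hz_0$ lies on no $R_i$, then all the $R_i$ are absorbed into the edge $hz_0$, and $F$ loses $k$ cycles. Otherwise the $R_i$ are replaced by at most two cycles. By the choice of $M$, we have $k=2$ and $hz_0\in R_1$.

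If $h$ precedes $z_0$ on $x_1p_1\cdots q_1$, the switch produces a single cycle. So $h$ follows $z_0$, and $x_1p_1\cdots z_0q_1z_1\cdots h$ is a Hamiltonian path of $G[V(R_1)]$. The partner of its end lies on $R_2$, which was still fresh after $R_1$ was colored. This contradicts the maximality of the chain, or the stopping rule of Step 0.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Each class has two \emph{home} labels and one \emph{spare} label:
\[
A:\ \{0,1\}\text{ and }2,\qquad B:\ \{4,5\}\text{ and }3,\qquad C:\ \{8,9\}\text{ and }7.
\]
The terminal of an $\cf S'$ has three neighbours in $C$, and it conflicts with at most two vertices because $\pa{q'}\in A$. So it can be labeled from $\{3,4,5\}$ at the very end, and we ignore its conflicts from now on.

We declare some vertices \emph{special} and give each of them an \emph{anchor}.
\begin{itemize}
\item In $\cf N$, unless both $p$ and $q$ lie in pairs, choose one of them that lies in no pair. It is special, and the other is its anchor.
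\item In $\cf S$, if $\pa p\in C$ and $\pa{p'}\in A$, then $p$ is special with anchor $q$; we call such a $p$ \emph{exchanged}. Otherwise $q$ is special with anchor $p$.
\item In $\cf W_3$, the vertex $c_2$ is special unless it is loose or lies in a pair, and $\pa y$ is special if it is in $C$. Their anchor is $c_1$.
\end{itemize}
By Lemmas~\ref{stars} and~\ref{critical} and (I2), no special vertex is restricted. The out-arc of a special vertex, if it has one, is called \emph{soft}. Let $\vec D$ be the digraph of all arcs that are not soft, together with a \emph{hard} arc from each special vertex to its anchor. Hard arcs are not crossing. As $\vec D$ has out-degree at most one, its directed cycles are disjoint.

For a set $Q\subseteq A\cup B\cup C$, let $\vec Q$ be the digraph on $Q$ formed by the arcs drawn in Section~3 (soft or not) with both ends in $Q$, together with an arc from each anchor in $Q$ to its special vertex. We call $Q$ \emph{good} if the following hold.
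\begin{itemize}
\item[(Q1)] $Q$ contains all special vertices, all tips in $B$, and exactly one vertex of each pair, loose pair and base. It contains no restricted vertex of $C$.
\item[(Q2)] If two twins are not special and are not joined by an arc of $\vec D$, then exactly one is in $Q$, and that one lies in a pair.
\item[(Q3)] Every odd cycle of $\vec D$ has a vertex of $Q$ that is not special. Every anchor in $Q$ lies on a cycle of $\vec D$ together with its special vertex.
\item[(Q4)] No edge joins $Q\cap A$ to $Q\cap B$.
\item[(Q5)] $\vec Q$ has no odd directed cycle.
\end{itemize}

\begin{claim}\label{label}
If there is a good set, then $\lambda(G)\le9$.
\end{claim}

\begin{proof}
By (Q5), $\vec Q$ has a kernel $K$. By (Q1) and (Q2), any two conflicting vertices of $Q$ are adjacent in $\vec Q$. So no two vertices of $K$ conflict. The vertices of $Q$ in pairs and loose pairs have no out-arc in $\vec Q$, so they are in $K$. Give the stars the label $6$, and the vertices of $K$ their spare labels.

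Let $J$ be the graph of conflicts among the remaining vertices. A special vertex outside $K$ has its soft arc ending in $K$. Hence every edge of $J$ is an arc of $\vec D$ or a base. If both vertices of a base lie outside $K$, then their apex is in $K$, and we orient the base arbitrarily. Now $J$ is oriented with out-degree at most one, and its directed cycles are cycles of $\vec D$.

By (Q3), each odd cycle of $\vec D$ has a vertex of $Q$ whose out-neighbours in $\vec Q$ all lie on that cycle. So the cycle meets $K$. Therefore $J$ is bipartite, and each component of $J$ has at most one sink.

Color $J$ properly with home labels. We may prescribe the label of every sink. A vertex of $J$ in a pair is a sink, and we give it $0$, $5$ or $9$ according to its class. A restricted $B$-vertex of $J$ is also a sink: it is loose, or it is a tip in $Q\setminus K$ and so points into $K$. It lies in no pair, and we give it $4$.

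Conflicting vertices now have different labels, and the stars form a $2$-packing. The pairs are labeled $\{0,2\}$, $\{3,5\}$ or $\{7,9\}$. By (Q4), no edge has labels $2$ and $3$. No neighbour of a star has label $5$ or $7$. Thus we have an $L(2,1)$-labeling.
\end{proof}

It remains to find a good set. Only (Q4) involves two classes, so we treat $C$ and $A\cup B$ separately. Call a vertex of $C$ \emph{blocked} if it is restricted, an anchor, the vertex $p$ of a $\cf V$, or a special vertex of a $\cf W_3$. Thus a blocked vertex is critical, loose, or a vertex $\pa y$.

\begin{claim}\label{blocked}
No odd cycle of $\vec D$ consists of blocked vertices.
\end{claim}

\begin{proof}
Suppose $Z$ is such a cycle. Call an arc \emph{forward} if its head is colored later than its tail. If $Z$ meets two steps, take a forward arc $v\to v'$ of $Z$ whose head is in the latest step met by $Z$. A special $\pa y$ points to a vertex in a pair, so it is not on $Z$. By Lemma~\ref{critical} there are two possibilities.

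Suppose $v$ is loose. Then $v'$ is one of the following.
\begin{itemize}
\item The vertex $x$ of a $\cf T$. It lies on a $2$-cycle.
\item The vertex $c_1$ in Case 2.1. It has no out-arc.
\item An open $q$ of a $\cf W_1$. Its out-arc, if any, is forward.
\item The vertex $x$ of an $\cf H$. Its successor $p'$ is blocked and not critical, so it has no out-arc or a forward one.
\end{itemize}
Each is impossible.

Suppose $v$ is an open $q$ of a $\cf W_1$. Then $v'$ is an $F$-neighbour of the marked, sheltered vertex $e=\pa v$, so $v'$ was closed when its step began. If this step is in Case 3, then $v'$ is the vertex $p'$ of $\cf W_2$ and is not blocked. If it is in Case 1, then $v'$ is not a vertex $o$, as these are open. It is not on a cycle colored by $\cf V$, as such a cycle does not contain $e$. So $v'$ is loose, and its mate is the star of a $\cf T$ on its own cycle. Then $v'$ has no out-arc or lies on a $2$-cycle, which is again impossible.

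Hence $Z$ lies within one step. The argument for $\cf H$ above shows that every loose vertex of $Z$ points to a tip. We check that $|Z|\le2$.
\begin{itemize}
\item In Step 0, $Z$ lies in one leaf piece. This has at most one blocked critical vertex, and at most one loose vertex points to it.
\item In Case 1, no star has both a loose neighbour and a tip in $C$. Each end gives at most one blocked critical vertex.
\item In Case 2, every vertex of $Z$ other than $c_1$ points to $c_1$.
\item In Case 3, $V(Z)\subseteq\{q,\pa d\}$.
\item In Case 4, the frame of $v_1$ misses $C$, so $\pa{v_1}\notin V(Z)$ and $V(Z)\subseteq\{v_3,\pa{v_2}\}$.\qedhere
\end{itemize}
\end{proof}

\begin{claim}\label{C}
There is a subset of $C$ satisfying (Q1)--(Q3) and (Q5) within $C$.
\end{claim}

\begin{proof}
We put the following vertices of $C$ into $Q$.
\begin{itemize}
\item All special vertices.
\item One unblocked vertex of each pair. We take $c_2$ whenever it lies in a pair, and we take $p$ and $\pa q$ when the twins of an $\cf N$ lie in two different pairs. In $\cf V$ the choice is necessarily $o$. These choices are possible and consistent by Lemma~\ref{critical}.
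\item One vertex of each base, lying on a cycle of $\vec D$ if possible. Bases in $C$ come from $\cf S$ and $\cf S'$. Their vertices are unblocked by Lemmas~\ref{ends} and~\ref{critical} and (I2).
\item For each odd cycle of $\vec D$ in $C$ that meets no base, the anchor of a special vertex of an $\cf N$ on that cycle. If there is no such special vertex, take an unblocked vertex of the cycle, using Claim~\ref{blocked}.
\end{itemize}
Then (Q1)--(Q3) hold.

A vertex with an out-arc in $\vec Q$ is a base vertex, a special vertex, an anchor, or the predecessor of a special $c_2$ on a cycle of $\vec D$. The last kind occurs only in Case 2.2, and there it lies on $R_0$. By Lemma~\ref{w}, an apex in $C$ is not a base vertex. So it has an out-arc in $\vec Q$ only if it is a vertex $\pa y$ outside the cycle of $y$. Such a $\pa y$ points to $c_2$, which then lies in a pair.

Thus no cycle of $\vec Q$ contains a base vertex or such a $\pa y$. All other arcs of $\vec Q$ in $C$ are not forward. So a cycle of $\vec Q$ stays within one step, and in Step 0 within one leaf piece. There it can use only the two twins of an $\cf N$, or $c_2$ and one further vertex. This proves (Q5).
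\end{proof}

\begin{claim}\label{AB}
There is a subset of $A\cup B$ satisfying (Q1)--(Q5) within $A\cup B$.
\end{claim}

\begin{proof}
We call $A$ and $B$ \emph{opposite} classes. Put all special vertices of $A$ and all tips of $B$ into $Q$. Condition (Q2) is vacuous here. Consider each odd cycle $Z$ of $\vec D$ in $A\cup B$ that contains no tip of $B$.

\textbf{(i)} $Z$ contains an exchanged special vertex. Put its anchor into $Q$.

\textbf{(ii)} $Z$ is not as in (i) and has both crossing and non-crossing arcs. Put into $Q$ a vertex that $Z$ enters by a crossing arc and leaves by a non-crossing one. This vertex is not a terminal, since no crossing arc enters a terminal. It is not the vertex $p$ of an $\cf S$, since $p$ would then be exchanged. So it is neither special nor an anchor.

\textbf{(iii)} All arcs of $Z$ are crossing. Then the mates of its vertices form a cycle $Z'$ of the same kind in the opposite class, and $Z,Z'$ alternate along a cycle of $G$. Say $Z$ lies in $A$. By~\eqref{S}, an anchor on $Z$ is the vertex $p$ of an $\cf S$ whose successor lies on the same end cycle, and that successor is not an anchor. Put into $Q$ a vertex of $Z$ that is not an anchor, and a vertex of $Z'$ not adjacent to it. The latter exists since $|Z'|\ge3$.

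\textbf{(iv)} $Z$ is not as in (i) and has no crossing arc. Let $U_Z$ be the set of its vertices that are neither terminals nor base vertices. We show $|U_Z|\ge2$. If $Z$ has no terminal, this is Lemma~\ref{bases}. Otherwise let $q$ be a terminal on $Z$. Its predecessor $w=\pa{q'}$ is in $U_Z$ by Lemma~\ref{w}. The first vertex after $q$ that lies in no base is the successor of $q$ or an apex. By Lemma~\ref{w} and $|Z|\ge3$, it is in $U_Z\setminus\{w\}$. Note also that an anchor in $U_Z$ is entered by its hard arc.

The \emph{demand sets} are the sets $U_Z$, and those pairs, loose pairs and bases in $A\cup B$ that have no vertex in $Q$ yet. They are pairwise disjoint, and each has at least two vertices. A vertex $v$ of a demand set does not have its mate in the opposite class, so it has at most one neighbour there. Let $\rho(v)$ be the edge to this neighbour, or $v$ itself if there is none.

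Each demand set has at least two values of $\rho$, and each value occurs in at most two demand sets. By Hall's theorem there is an SDR: we can choose one vertex from each demand set so that the values of $\rho$ are distinct. Add these vertices to $Q$. Finally, if a cycle $Z$ now contains a base vertex of $Q$, remove from $Q$ the vertex chosen for $Z$, unless it is a base vertex itself. Then (Q1) and (Q3) hold.

\smallskip
\emph{Proof of (Q4).} Suppose $v\in Q\cap A$ and $v'\in Q\cap B$ are adjacent. The only vertices of $Q$ with a mate in the opposite class are tips of $B$ and vertices chosen in (iii). If $v,v'$ are mates, then $v$ comes from (iii) and $v'$ lies on $Z'$, contrary to our choice.

So $vv'\in F^*$, and neither end is a terminal or a tip of $B$. They do not both come from demand sets, since then $\rho(v)=\rho(v')$. Hence one of them is exchanged or was chosen in (ii) or (iii). In each case a crossing arc enters it through the other end. The other end therefore has its mate in the opposite class, so it was chosen in (iii). Then $v$ and $v'$ lie on the same $Z\cup Z'$, which is the same contradiction.

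\smallskip
\emph{Proof of (Q5).} A vertex with an out-arc in $\vec Q$ is a base vertex, a tip of $B$, a special vertex, an anchor, or the predecessor $w$ of a special terminal on a cycle of $\vec D$.

A base vertex points to an apex. By Lemma~\ref{w}, an apex has an out-arc in $\vec Q$ only if it is a base vertex. So a cycle of $\vec Q$ through a base vertex consists of base vertices, and it is even by Lemma~\ref{bases}.

Any other cycle in $B$ consists of tips. Their arcs are not forward, and each step creates at most two of them. So the cycle has length two.

In $A$, by Lemma~\ref{w} and our choices, an anchor can be entered in $\vec Q$ only from its own special vertex, and an exchanged special vertex only from its own anchor. Moreover, the special vertex can point to its anchor in $\vec Q$ only if it is exchanged. So these vertices lie only on $2$-cycles. By Lemma~\ref{w}, no special terminal points to another one. Hence every remaining cycle alternates between special terminals and their predecessors, and it is even.
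\end{proof}

By Claims~\ref{C} and~\ref{AB} there is a good set, and Claim~\ref{label} gives $\lambda(G)\le9$. This proves Theorem~\ref{main}. \qed

\section{Concluding Remarks}

Our argument relies on each vertex having essentially one neighbour outside its frame, and it does not extend to $\Delta=4$ as it stands. For $\Delta=3$, the work of Georges and Mauro~\cite{GM} on generalized Petersen graphs suggests that the extremal graph is unique. Since we use the label $6$ only on stars, the following question may be within reach.

\begin{question}
Does every connected subcubic graph other than the Petersen graph have an $L(2,1)$-labeling with span $8$?
\end{question}

\end{document}
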